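\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\title{Ryser's conjecture for hypergraphs with few triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ryser conjectured that the cover number $\tau$ and the matching number $\nu$ of an $r$-partite $r$-graph satisfy $\tau\le(r-1)\nu$. Counterexamples were announced in 2026, and it is natural to ask for which hypergraphs the inequality survives. We prove it, with no restriction on $\nu$ or on the maximum degree, whenever
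\[
r\ge 2\cdot10^4\,(t+1)(1+\ln\lambda),
\]
where any two edges lie in at most $t$ triangles and any two vertices lie in at most $\lambda$ edges. In particular, for $r\ge2\cdot10^4$ the conjecture holds for all $r$-partite $r$-graphs of girth at least four. For this class we show further that the supremum of $\tau/\nu$ lies between $r/2$ and $r-\Omega(\ln r/\ln\ln r)$. For every $r$, we show that all triangle-free $r$-partite $r$-graphs satisfy $\tau\le(r-1)\nu+\lfloor\nu/r\rfloor$.

The upper bounds come from removing a few sides from the vertex set of a maximum matching. A random augmentation argument shows that the edges uncovered in this way can be covered again at a smaller cost.
\end{abstract}

\section{Introduction}

\noindent An $r$-uniform hypergraph ($r$-graph) $\HH$ is {\it $r$-partite} if its vertex set splits into {\it sides} $V_1,\ldots,V_r$ so that each edge has exactly one vertex in each side. A {\it matching} is a set of pairwise disjoint edges, and a {\it cover} is a set of vertices meeting all edges. We write $\nu(\HH)$ for the largest size of a matching and $\tau(\HH)$ for the smallest size of a cover. The vertices of a maximum matching form a cover, so $\tau(\HH)\le r\nu(\HH)$. Ryser's conjecture, which goes back to the 1971 thesis of Henderson \cite{Henderson}, states that every $r$-partite $r$-graph satisfies
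\begin{align}\label{eq:ryser}
\tau(\HH)\le(r-1)\nu(\HH).
\end{align}
For $r=2$ this is K\H{o}nig's theorem, and the case $r=3$ is due to Aharoni \cite{Aharoni}. For $r\in\{4,5\}$, Haxell and Scott \cite{HS} proved $\tau\le(r-\epsilon)\nu$ for some $\epsilon>0$. With $\tau^*$ denoting the fractional cover number, F\"uredi \cite{Furedi} proved $\tau^*\le(r-1)\nu$ and Lov\'asz \cite{Lovasz} proved $\tau\le r\tau^*/2$. See \cite{DKMS} for a survey.

Recently, OpenAI \cite{OAI1,OAI2} announced that \eqref{eq:ryser} is false: for infinitely many $r$ there are $r$-partite $r$-graphs with $\nu=1$ and $\tau=r$. Hence some hypothesis is needed for any improvement of the trivial bound in large uniformity. We show that a local sparsity condition suffices.

\subsection{Hypergraphs with few triangles}

\noindent For $r\ge4$, most known cases of \eqref{eq:ryser} restrict the matching number. For $\nu=1$, the inequality holds when $r\le5$ (see Tuza \cite{Tuza}). Franceti\'c, Herke, McKay, and Wanless \cite{FHMW} extended this to $r\le9$ for {\it linear} hypergraphs, in which two edges share at most one vertex. Bishnoi, Das, Morris, and Szab\'o \cite{BDMS} treated hypergraphs satisfying stronger intersection conditions, including those in which any three edges have a common vertex. White \cite{White} proved the case $r=4$, $\nu=2$. For arbitrary $\nu$, Kir\'aly and T\'othm\'er\'esz \cite{KT} proved \eqref{eq:ryser} for hypergraphs of maximum degree two.

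A {\it triangle} is a set of three edges that intersect pairwise but have no common vertex. For integers $t\ge0$ and $\lambda\ge1$, we call $\HH$ {\it $(t,\lambda)$-sparse} if
\begin{itemize}
\item any two edges lie together in at most $t$ triangles, and
\item any two vertices lie together in at most $\lambda$ edges.
\end{itemize}
The {\it girth} of $\HH$ is the length of its shortest Berge cycle, where two edges sharing two vertices form a cycle of length two. Thus $\HH$ has girth at least four exactly when it is $(0,1)$-sparse. Sparsity places no bound on the degrees or on the matching number. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\HH$ be a $(t,\lambda)$-sparse $r$-partite $r$-graph. If $r\ge2\cdot10^4\,(t+1)(1+\ln\lambda)$, then
\[
\tau(\HH)\le(r-1)\nu(\HH).
\]
\end{theorem}

So for $r\ge2\cdot10^4$, Ryser's conjecture is true for girth at least four. It remains true for triangle-free hypergraphs whose codegrees are as large as $e^{\Omega(r)}$, and for linear hypergraphs with as many as $\Omega(r)$ triangles on each pair of edges. We know of no earlier proof of \eqref{eq:ryser} for any of these classes.

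Theorem \ref{thm:main} says nothing about small $r$ or about larger codegrees. There we fall short of \eqref{eq:ryser} by an additive $\lfloor\nu/r\rfloor$, which vanishes when $\nu<r$.

\begin{theorem}\label{thm:all-r}
For every $r\ge2$, every triangle-free $r$-partite $r$-graph $\HH$ satisfies
\[
\tau(\HH)\le(r-1)\nu(\HH)+\lfloor\nu(\HH)/r\rfloor.
\]
\end{theorem}

\subsection{Beyond Ryser's bound}

\noindent The classical examples of equality in \eqref{eq:ryser} are the truncated projective planes of order $r-1$. They are linear, and any two of their edges lie in $(r-1)(r-2)$ triangles. For sparse hypergraphs, we show that the saving over the trivial bound tends to infinity with $r$. On the other hand, no girth condition brings the ratio below $r/2$.

\begin{theorem}\label{thm:beyond}
\begin{itemize}
\item[{\rm(i)}] Let $0<\delta\le1$ and let $r$ be sufficiently large in terms of $\delta$. If $t,\lambda\le r^{1-\delta}$, then every $(t,\lambda)$-sparse $r$-partite $r$-graph $\HH$ satisfies
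\[
\tau(\HH)\le\left(r-\frac{\delta\ln r}{8\ln\ln r}\right)\nu(\HH).
\]
\item[{\rm(ii)}] For all $r,g\ge2$ and $\epsilon>0$, there is a nonempty $r$-partite $r$-graph $\HH$ of girth greater than $g$ with $\tau(\HH)\ge(r/2-\epsilon)\nu(\HH)$.
\end{itemize}
\end{theorem}

Part (ii) is included for comparison. It combines two known ideas: the sharpness of Lov\'asz's bound, shown by Aharoni, Holzman, and Krivelevich \cite{AHK}, and random sparsification in the manner of Erd\H{o}s and Hajnal \cite{EH}.

\paragraph{Overview of the proof of the upper bounds.} Let $I$ be the vertex set of a maximum matching $\MM$. Remove from the cover $I$ its vertices in $c$ randomly chosen sides, which saves $c\nu$ vertices. An edge becomes uncovered only if it has at most $c$ vertices in $I$. If it meets $j$ members of $\MM$, this happens with probability at most $(c/r)^j$.

There may be arbitrarily many such edges, but they cannot be evenly spread. If they were, a small random part of $\MM$ could be exchanged for a larger set of disjoint edges. Hence some vertex lies in many of them, and we collect such vertices repeatedly until few edges remain. We can afford only a small number of collected vertices outside $I$. We can afford many more inside $I$, because each of these adds to the cost only when its side is chosen.

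Sorting edges by how they meet a maximum packing is an idea used by Haxell \cite{Haxell} for Tuza's conjecture and by Haxell and Scott \cite{HS}. Exchange arguments for set packing go back at least to Hurkens and Schrijver \cite{HuS}. Here the exchange is random and its size is unbounded.

\paragraph{Organization.} Section \ref{sec:lemmas} sets up the notation and states three lemmas, which are proved in Section \ref{sec:proofs}. Theorems \ref{thm:main} and \ref{thm:all-r} are proved in Section \ref{sec:main}, and Theorem \ref{thm:beyond} in Section \ref{sec:beyond}. Section \ref{sec:remarks} lists what remains open.

\section{Definitions and lemmas}\label{sec:lemmas}

\noindent All hypergraphs are finite and have no repeated edges. Fix a nonempty $r$-partite $r$-graph $\HH$ and a maximum matching $\MM$, and write $\nu=|\MM|\ge1$. Let $I$ be the union of the members of $\MM$. Vertices in $I$ are {\it inner}, and all other vertices are {\it outer}. Every edge contains an inner vertex. We use the maximality of $\MM$ in the following form.

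\begin{fact}\label{fact:exchange}
Let $\MM'\subseteq\MM$, and let $\mathcal{P}$ be a matching whose edges meet no member of $\MM\setminus\MM'$. Then $|\mathcal{P}|\le|\MM'|$.
\end{fact}

Indeed, $(\MM\setminus\MM')\cup\mathcal{P}$ is a matching.

In this section and the next, $\HH$ is $(t,\lambda)$-sparse and $c$ is an integer with $2\le c<r$. Put
\begin{align}\label{eq:parameters}
q=1+3c\bigl(t+(c-2)\lambda\bigr),\qquad \Lambda=1+\ln\lambda,\qquad L=\log_2(2r).
\end{align}
Observe that $q$ does not depend on $\lambda$ when $c=2$.

\begin{definition}[Traces and types]
An edge $A$ is {\it light} if $|A\cap I|\le c$, and in this case $T=A\cap I$ is its {\it trace}. The members of $\MM$ that meet $T$ are the {\it blockers} of $A$ and of $T$. Their number is the {\it type} of $A$ and of $T$.
\end{definition}

Types range over $1,\ldots,c$, and no member of $\MM$ is light. A trace of type at least two has at least two vertices, so it is the trace of at most $\lambda$ edges. Light edges of type one are easy to cover.

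\begin{lemma}\label{lem:one}
There is a set $W_1\subseteq I$ with $|W_1|\le(c+t)\nu$ that meets every light edge of type one.
\end{lemma}

The next lemma contains the exchange argument. For a probability distribution $\mu$ on edges, let $\mu(v)$ be the probability that the random edge contains the vertex $v$. For $2\le j\le c$ and real $N\ge3q\nu$, define
\[
\eta_j(N)=\left(\frac{3q\nu}{N}\right)^{1/(j-1)}\le1.
\]

\begin{lemma}\label{lem:heavy}
Let $2\le j\le c$, and let $\TT$ be a set of $N\ge3q\nu$ traces of type $j$. For each $T\in\TT$, let $\mu_T$ be a probability distribution on the edges with trace $T$. Then at least one of the following holds:
\begin{itemize}
\item[{\rm(i)}] some inner vertex lies in more than $\dfrac{N}{9c\nu}$ members of $\TT$;
\item[{\rm(ii)}] some outer vertex $v$ satisfies $\displaystyle\sum_{T\in\TT}\mu_T(v)>\frac{N}{9r\nu\,\eta_j(N)}$.
\end{itemize}
\end{lemma}

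Repeated use of Lemma \ref{lem:heavy} leaves only a controlled number of traces.

\begin{lemma}\label{lem:reduce}
Let $2\le j\le c$ and $0<\eta\le1$. There are a set $W_j$ of inner vertices and a set $F_j$ of outer vertices with
\[
|W_j|\le54c(c-1)L\nu,\qquad |F_j|\le\frac{18\nu}{r}+36(j-1)\Lambda r\eta\nu,
\]
such that the light edges of type $j$ disjoint from $W_j\cup F_j$ have at most $3q\nu\eta^{1-j}$ distinct traces.
\end{lemma}

\section{Proofs of the lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:one}}

\noindent For $B\in\MM$, let $\mathcal{A}_B$ be the set of light edges whose only blocker is $B$. By Fact \ref{fact:exchange} with $\MM'=\{B\}$, any two members of $\mathcal{A}_B$ intersect. Suppose that $\mathcal{A}_B$ is nonempty and fix $A\in\mathcal{A}_B$. Each member of $\mathcal{A}_B$ disjoint from $A\cap B$ forms a triangle with $A$ and $B$, so there are at most $t$ such members. Choose a vertex of $B$ in each of them. Together with $A\cap B$, this gives at most $c+t$ vertices of $B$ covering $\mathcal{A}_B$. Let $W_1$ be the union of these sets over all $B\in\MM$.\qed

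\subsection{Proof of Lemma \ref{lem:heavy}}

\noindent Suppose that both (i) and (ii) fail. Write $\eta=\eta_j(N)$, so that
\begin{align}\label{eq:eta}
\frac{\eta^{j-1}}{q}=\frac{3\nu}{N}.
\end{align}
Make the following random choices, all independently. Put each member of $\MM$ into $\MM'$ with probability $\eta$. Mark each $T\in\TT$ with probability $1/q$. For each $T\in\TT$, draw an edge $A_T$ from $\mu_T$.

Call $T$ {\it active} if it is marked and all its blockers belong to $\MM'$. Let $X$ be the number of active traces. By \eqref{eq:eta},
\[
\E X=N\eta^j/q=3\eta\nu.
\]
Let $Y$ be the number of unordered pairs of distinct active traces $T,T'$ with $A_T\cap A_{T'}\ne\emptyset$.

To bound $\E Y$, fix $T$, and condition on $T$ being active and on $A_T=A$. Say that $T'\in\TT\setminus\{T\}$ {\it conflicts} if it is active and $A_{T'}$ meets $A$. We estimate the expected number of conflicting traces in four cases.

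\paragraph{Case 1: $T$ and $T'$ have no common blocker.} Then $T'$ is active with probability $\eta^j/q$, and $A_{T'}$ can meet $A$ only in outer vertices. Since (ii) fails, these traces contribute at most
\[
\frac{\eta^j}{q}\sum_{v\in A\setminus I}\ \sum_{T'\in\TT}\mu_{T'}(v)\le\frac{3\eta\nu}{N}\cdot r\cdot\frac{N}{9r\nu\eta}=\frac13.
\]

\paragraph{Case 2: $T$ and $T'$ have exactly one common blocker, and $T\cap T'\ne\emptyset$.} Then $T'$ is active with probability $\eta^{j-1}/q$. Since (i) fails and $|T|\le c$, these traces contribute at most
\[
\frac{3\nu}{N}\cdot c\cdot\frac{N}{9c\nu}=\frac13.
\]

\paragraph{Case 3: $|T\cap T'|\ge2$.} If $c=2$, this is impossible, because $T\ne T'$. If $c\ge3$, there are at most $\binom c2\lambda\le c(c-2)\lambda$ such traces. Each is active with probability at most $1/q$, so in either event the contribution is at most $c(c-2)\lambda/q$.

\paragraph{Case 4: some common blocker $B$ satisfies $T\cap T'\cap B=\emptyset$.} If $A_{T'}$ meets $A$, then $A$, $A_{T'}$, and $B$ form a triangle. At most $ct$ edges form a triangle with $A$ and one of its blockers, and each of them has just one trace. So these traces contribute at most $ct/q$.

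\medskip
The four cases are exhaustive. Indeed, outside Cases 1 and 4 there is a common blocker, and every common blocker contains a vertex of $T\cap T'$. If there is exactly one we are in Case 2, and otherwise we are in Case 3.

By \eqref{eq:parameters}, Cases 3 and 4 together contribute at most $1/3$. The conditional expected number of conflicting traces is therefore at most $1$, and so $2\E Y\le\E X$.

Take the edges $A_T$ with $T$ active, and delete one edge from each intersecting pair. This leaves a matching $\mathcal{P}$ whose edges meet no member of $\MM\setminus\MM'$, and
\[
\E|\mathcal{P}|\ge\E X-\E Y\ge\tfrac32\eta\nu>\eta\nu=\E|\MM'|.
\]
Some outcome thus contradicts Fact \ref{fact:exchange}.\qed

\subsection{Proof of Lemma \ref{lem:reduce}}

\noindent We {\it select} vertices in two stages. In the end, $W_j$ and $F_j$ will be the sets of selected inner and outer vertices. A light edge of type $j$ is {\it alive} if it contains no selected vertex, and a trace is {\it alive} if it is the trace of an alive edge. The first stage brings the number of alive traces below a bound that depends on $\HH$ only through $\nu$. The second stage is a greedy covering procedure.

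\paragraph{Stage 1.} Put $N_0=3q\nu r^{3(j-1)}$. This is an integer, and $\eta_j(N_0)=r^{-3}$. Let
\[
D_{\rm in}=\frac{N_0}{9c\nu},\qquad D_{\rm out}=\frac{N_0r^2}{9\nu}.
\]
Both numbers are at least $2$, since $2\le c<r$. Choose an inclusion-maximal family $\mathcal{F}$ of light edges of type $j$ with distinct traces, subject to each inner vertex having degree at most $D_{\rm in}$ and each outer vertex having degree at most $D_{\rm out}$ in $\mathcal{F}$. Then $|\mathcal{F}|<N_0$. Otherwise, $N_0$ of its edges would contradict Lemma \ref{lem:heavy}, applied with each $\mu_T$ concentrated on one edge.

Select all inner vertices of degree greater than $D_{\rm in}-1$ and all outer vertices of degree greater than $D_{\rm out}-1$ in $\mathcal{F}$. By double counting, their numbers are at most
\begin{align}\label{eq:stage1}
\frac{cN_0}{D_{\rm in}/2}=18c^2\nu\qquad\text{and}\qquad\frac{rN_0}{D_{\rm out}/2}=\frac{18\nu}{r},
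\end{align}
respectively. By the maximality of $\mathcal{F}$, every alive edge has the same trace as some member of $\mathcal{F}$. Hence fewer than $N_0$ traces are alive.

\paragraph{Stage 2.} Put $N_1=3q\nu\eta^{1-j}$, so that $N_1\ge3q\nu$ and $\eta_j(N_1)=\eta$. Let $\TT$ be the current set of alive traces and let $N=|\TT|$. As long as $N>N_1$, apply Lemma \ref{lem:heavy} to $\TT$, with $\mu_T$ uniform on the alive edges of trace $T$, and select the vertex it provides. Call this an {\it inner step} or an {\it outer step} according to the kind of vertex. Each step destroys an alive edge, so the procedure ends, and at that point $N\le N_1$. It remains to count the steps.

For $i\ge0$, let {\it phase $i$} consist of the steps that start with $2^iN_1<N\le2^{i+1}N_1$. As $N<N_0$ and $N_0/N_1\le r^{3(j-1)}$, at most $1+3(j-1)\log_2r$ phases are nonempty.

An inner step in phase $i$ decreases $N$ by more than $2^iN_1/(9c\nu)$. So each phase has at most $18c\nu$ inner steps. Together with \eqref{eq:stage1} and $c+1\le3(c-1)$, this gives
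\[
|W_j|\le18c\nu\bigl(c+1+3(j-1)\log_2r\bigr)\le54c(c-1)L\nu.
\]

For the outer steps, let $n_T$ be the number of alive edges with trace $T$, and consider
\[
\Phi=\sum_{T\in\TT}(1+\ln n_T).
\]
This quantity never increases, and $0\le\Phi\le\Lambda N$ because $1\le n_T\le\lambda$. Selecting $v$ decreases the term of $T$ by at least $\mu_T(v)$. If $\mu_T(v)<1$, this follows from $-\ln(1-x)\ge x$. If $\mu_T(v)=1$, the whole term, which is at least $1$, disappears.

In phase $i$ we have $\eta_j(N)\le2^{-i/(j-1)}\eta$. So each outer step in this phase decreases $\Phi$ by more than
\[
\frac{2^iN_1}{9r\nu\cdot2^{-i/(j-1)}\eta}.
\]
At the start of the phase, $\Phi\le2^{i+1}\Lambda N_1$. Hence the phase has at most $18\Lambda r\eta\nu\cdot2^{-i/(j-1)}$ outer steps. Since $1-2^{-x}\ge x/2$ for $0\le x\le1$, we have $\sum_{i\ge0}2^{-i/(j-1)}\le2(j-1)$. Summing over the phases and using \eqref{eq:stage1} gives the stated bound on $|F_j|$.\qed

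\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all-r}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent We first combine the lemmas into one inequality, which will also be used for Theorem \ref{thm:beyond}.

\begin{lemma}\label{lem:master}
Let $\HH$ be a nonempty $(t,\lambda)$-sparse $r$-partite $r$-graph. Let $2\le c<r$ and $0<\theta\le1$, and define $q,\Lambda,L$ by \eqref{eq:parameters}. Then
\begin{align}\label{eq:master}
\frac{\tau(\HH)}{\nu(\HH)}\le r-c+\frac{c(c+t)}{r}+\sum_{j=2}^{c}\left(\frac{54c^2(c-1)L+18}{r}+36c(j-1)\Lambda\theta^{\frac1{j-1}}+\frac{3cq}{r\theta}\right).
\end{align}
\end{lemma}

\begin{proof}
Put $p=c/r$. Take $W_1$ from Lemma \ref{lem:one}. For $2\le j\le c$, take $W_j$ and $F_j$ from Lemma \ref{lem:reduce} with $\eta=p\,\theta^{1/(j-1)}$. Then
\begin{align}\label{eq:F}
|F_j|\le\frac{18\nu}{r}+36c(j-1)\Lambda\theta^{\frac1{j-1}}\nu.
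\end{align}
Let $W=\bigcup_{j=1}^cW_j$ and $F=\bigcup_{j=2}^cF_j$. Let $\mathcal{R}_j$ be the set of traces of the light edges of type $j$ disjoint from $W\cup F$. Then $\mathcal{R}_1=\emptyset$, and $|\mathcal{R}_j|\le3q\nu p^{1-j}/\theta$ for $j\ge2$.

Choose $c$ of the $r$ sides uniformly at random, and let $S$ be the set of inner vertices in these sides. Note that $|S|=c\nu$. Form a set $Z$ by taking one vertex from each trace in $\mathcal{R}_2\cup\cdots\cup\mathcal{R}_c$ that is contained in $S$, and let
\[
C=(I\setminus S)\cup(W\cap S)\cup F\cup Z.
\]
We claim that $C$ is a cover. Let $A$ be an edge disjoint from the first three sets. Then $A\cap I\subseteq S$, so $A$ is light, as it has one vertex in each side. Moreover, $A$ is disjoint from $W\cup F$. Its trace therefore belongs to some $\mathcal{R}_j$ with $j\ge2$, and so $A$ meets $Z$.

Each inner vertex lies in $S$ with probability $p$. Hence
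\begin{align}\label{eq:W}
\E|W\cap S|\le\frac{c(c+t)}{r}\,\nu+\sum_{j=2}^c\frac{54c^2(c-1)L}{r}\,\nu.
\end{align}
A trace of type $j$ has at least $j$ vertices, all in different sides, so it lies in $S$ with probability at most $p^j$. Hence
\begin{align}\label{eq:Z}
\E|Z|\le\sum_{j=2}^c|\mathcal{R}_j|\,p^j\le\sum_{j=2}^c\frac{3cq}{r\theta}\,\nu.
\end{align}
Now \eqref{eq:master} follows from $\tau(\HH)\le\E|C|$, the identity $|I\setminus S|=(r-c)\nu$, and \eqref{eq:F}, \eqref{eq:W}, \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\HH$ is nonempty. Apply Lemma \ref{lem:master} with $c=2$ and $\theta=1/(200\Lambda)$. Here $q=6t+1\le6(t+1)$, so
\[
\frac{\tau(\HH)}{\nu(\HH)}\le r-2+\frac{2(2+t)}{r}+\frac{216L+18}{r}+0.36+\frac{7200(t+1)\Lambda}{r}.
\]
Recall that $r\ge2\cdot10^4(t+1)\Lambda$. The first fraction on the right is at most $0.0002$, and the last is at most $0.36$. The middle fraction decreases with $r$, and it is less than $0.17$ at $r=2\cdot10^4$, where $L<15.3$. Thus $\tau(\HH)/\nu(\HH)<r-1.1$.
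\end{proof}

\subsection{Proof of Theorem \ref{thm:all-r}}

\noindent Assume that $\HH$ is nonempty, and keep the notation $\MM$, $I$, $\nu$. Call an inner vertex $v$ {\it exposed} if some edge $A$ satisfies $A\cap I=\{v\}$.

Each $B\in\MM$ contains at most one exposed vertex. To see this, suppose that $A\cap I=\{v\}$ and $A'\cap I=\{v'\}$ for distinct $v,v'\in B$. If $A$ and $A'$ intersect, then they form a triangle with $B$. If they are disjoint, then Fact \ref{fact:exchange} fails for $\MM'=\{B\}$.

Consequently, some side $V_i$ contains at most $\lfloor\nu/r\rfloor$ exposed vertices. An edge disjoint from $I\setminus V_i$ meets $I$ in exactly one vertex, and this vertex is exposed and lies in $V_i$. So $I\setminus V_i$, together with the exposed vertices of $V_i$, is a cover of size at most $(r-1)\nu+\lfloor\nu/r\rfloor$.\qed

\section{Proof of Theorem \ref{thm:beyond}}\label{sec:beyond}

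\subsection{The upper bound}

\noindent Fix $\delta$ and let $r\to\infty$. Apply Lemma \ref{lem:master} with
\[
c=\left\lfloor\frac{\delta\ln r}{7\ln\ln r}\right\rfloor\qquad\text{and}\qquad\theta=r^{-\delta/2}.
\]
For large $r$ we have $2\le c\le\ln r$, $\Lambda\le2\ln r$, and $q\le3c^2r^{1-\delta}$. Also,
\[
\theta^{1/(j-1)}\le\theta^{1/c}\le(\ln r)^{-7/2}\qquad\text{for }2\le j\le c.
\]
The terms of \eqref{eq:master} containing $\Lambda$ therefore sum to at most $36c^3\Lambda(\ln r)^{-7/2}=o(c)$. The terms $3cq/(r\theta)$ sum to at most $9c^4r^{-\delta/2}=o(1)$. All the other error terms sum to $o(1)$. Hence $\tau(\HH)/\nu(\HH)\le r-(1-o(1))c$, which proves (i).\qed

\subsection{The lower bound}

\noindent We start from a weighted example of the kind used in \cite{AHK}.

\begin{construction}
For an integer $m\ge1$, let each of $r$ sides consist of one vertex of each weight $1,\ldots,m$ and of $rm$ vertices of weight $0$. The edges of $\HH_0$ are the sets that have one vertex in each side and total weight at least $rm/2$.
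\end{construction}

We have $\tau(\HH_0)\ge rm/2$. Indeed, suppose that $|C|<rm/2$ and that $C$ has $c_i$ vertices in the $i$th side. This side then contains a vertex outside $C$ of weight at least $m-c_i$. These $r$ vertices have total weight at least $rm-|C|$, so they form an edge disjoint from $C$.

Fix $m$ and $0<\beta<1$, and let $n\to\infty$. Replace each vertex of $\HH_0$ by a class of $n$ vertices of the same weight, and each edge by the complete $r$-partite $r$-graph on the corresponding classes. Retain each of the resulting edges independently with probability $\pi=n^{1-r+1/(2g)}$. With probability $1-o(1)$, the following two statements hold.
\begin{itemize}
\item[(a)] There are at most $n$ Berge cycles of length at most $g$.
\item[(b)] For every edge of $\HH_0$, and every choice of subsets of size at least $\beta n$ in its $r$ classes, these subsets span more than $n$ retained edges.
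\end{itemize}
For (a), a cycle of length $\ell\le g$ spans at most $\ell(r-1)$ vertices. The expected number of such cycles is thus $O(n^{\ell(r-1)}\pi^\ell)=O(\sqrt n)$, and Markov's inequality applies. For (b), there are $O(2^{rn})$ choices. For each of them the number of retained edges is binomial with mean at least $\beta^rn^{1+1/(2g)}$, so the Chernoff bound and a union bound apply.

Fix an outcome satisfying (a) and (b), and delete one edge from each cycle of length at most $g$. The remaining hypergraph $\HH$ has girth greater than $g$. Its vertices have total weight $nrm(m+1)/2$ and each edge has weight at least $rm/2$, so $\nu(\HH)\le(m+1)n$.

Now let $C$ be a cover of $\HH$. By (a) and (b), the classes with fewer than $\beta n$ vertices outside $C$ form a cover of $\HH_0$. Hence $|C|\ge(1-\beta)n\cdot rm/2$, and
\[
\frac{\tau(\HH)}{\nu(\HH)}\ge(1-\beta)\cdot\frac{m}{m+1}\cdot\frac r2.
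\]
Taking $m$ large and $\beta$ small proves (ii).\qed

\section{Concluding remarks}\label{sec:remarks}

\noindent We have proved Ryser's inequality for locally sparse hypergraphs of large uniformity, and we have not tried to optimize the constant $2\cdot10^4$. We do not know whether \eqref{eq:ryser} holds for all triangle-free $r$-partite $r$-graphs. Our results leave open the uniformities $4\le r<2\cdot10^4$ and, for larger $r$, codegrees above $\exp\bigl(r/(2\cdot10^4)-1\bigr)$. By Theorem \ref{thm:all-r}, a triangle-free counterexample must have $\nu\ge r$ and can exceed Ryser's bound by at most $\nu/r$.

Two quantitative questions also remain. First, in a linear $r$-graph two edges lie in at most $(r-1)^2$ triangles, while Theorem \ref{thm:main} allows only $O(r)$. It would be interesting to know whether $\epsilon r^2$ can be allowed for some fixed $\epsilon>0$. Second, for girth at least four, Theorem \ref{thm:beyond} places the supremum of $\tau/\nu$ between $r/2$ and $r-\Omega(\ln r/\ln\ln r)$. We do not know whether it is at most $(1-\epsilon)r$ for some fixed $\epsilon>0$.

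\end{document}
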